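# Soundness of Constructive Hybrid Games by Bisimulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constructive differential game logic (CdGL) reasons about games with discrete and continuous moves, and its proofs denote computable winning strategies. Its main theorem, due to Bohrer and Platzer, is the soundness of a natural deduction calculus for a type-theoretic semantics. We give a short, self-contained, constructive proof. One bisimulation lemma replaces five separate case analyses of the game semantics. A bisection argument and an integrating factor replace the mean value and Picard–Lindelöf theorems.

## 1 Introduction

The soundness proof of a program logic usually has two parts. The first is bookkeeping: it relates the meaning of a formula to the variables that the formula reads and writes. The second justifies the rules peculiar to the programs under study. Games lengthen the first part, because each construct has two players and each loop has two fixed points. Hybrid games add ordinary differential equations (ODEs) to the second.

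In CdGL [7], both parts must be constructive, since the soundness proof is what turns derivations into strategies. The original proof establishes five structural lemmas: monotonicity, coincidence, bound effect, renaming, and substitution. Each runs through eight game constructs for both players, which makes eighty cases, ten of them fixed-point arguments. The ODE rules then draw on constructive mean value and Picard–Lindelöf theorems.

This paper observes that the five lemmas express one fact. If two games match each other's atomic moves along a relation between states, then strategies transfer along that relation. Only the relation changes from lemma to lemma.

**Contributions.** We prove soundness of all 35 rules of [7, Sect. 5] without using any lemma of that paper. The bookkeeping needs one examination of the game semantics, with two short fixed-point arguments. The analysis needs one bisection argument and the fundamental theorem of calculus. We state three conventions that the original proof uses but its rule figures omit, and we show why each is needed.

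## 2 Related Work

We review earlier soundness proofs and credit the tools that we borrow.

**Soundness of Game Logics.** CdGL combines the classical game logics of Parikh [14] and Platzer [16] with discrete constructive game logic [6], and was later extended with refinement [8]. The closest work is the proof in [7, App. B], which is the simplest earlier proof of this theorem known to us. Its induction on derivations is also our outer argument. Classical developments likewise prove coincidence and bound effect [17], renaming [1], and substitution [2] as separate lemmas.

**Bisimulation.** Pauly [15] showed that the operations of propositional game logic are safe for bisimulation. Our Lemma 1 is a constructive form of his theorem. It allows different relations before and after a game, as in Benton's relational Hoare logic [4], which also expresses liveness by agreement on sets of variables. Describing predicate transformers by types of moves follows Hancock and Hyvernat [11]. Treating renaming and substitution together is familiar from syntax with binding [3]. What we add is the use of these ideas to obtain all the structural lemmas of CdGL at once.

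**Constructive Analysis.** The proof in [7] relies on formalized results [10, 13] in the style of Bishop [5]. Bisection is a known classical route to the increasing function theorem; see Tucker [18]. We run it constructively for the pointwise derivatives with which CdGL is defined. The integrating factor is the textbook one.

## 3 Constructive Hybrid Games

We recall the language of [7].

### 3.1 Syntax of CdGL

Every base variable $x$ has a primed partner $x'$. A state $s$ assigns a real to each variable, and $s[x\mapsto v]$ is an update. A *term* $f$ is a computable function of the state. It comes with a set $FV(f)$ such that $f\,s=f\,t$ whenever $s=t$ on $FV(f)$. Variables and terms may be tuples, which covers systems of ODEs.

**Definition 1 (Games and formulas).**
$$\alpha,\beta ::= {?\psi}\mid x:=f\mid x:=*\mid x'=f\,\&\,\psi\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d$$
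$$\phi,\psi ::= f\sim g\mid\langle\alpha\rangle\phi\mid[\alpha]\phi$$

The first four games are *atomic*. In an ODE, $f$ and $\psi$ mention no primed variable. We treat a comparison $f\sim g$ as a predicate on states that depends only on its free variables.

The formulas $\phi\land\psi$, $\phi\lor\psi$, $\phi\to\psi$, $\forall x\,\phi$, and $\exists x\,\phi$ abbreviate $\langle?\phi\rangle\psi$, $\langle?\phi\cup{?\psi}\rangle\,1>0$, $[?\phi]\psi$, $[x:=*]\phi$, and $\langle x:=*\rangle\phi$. We write $\langle[\alpha]\rangle$ for either modality.

Free, bound, and must-bound variables are as follows.

| Game | $FV$ | $BV$ | $MBV$ |
|---|---|---|---|
| $?\psi$ | $FV(\psi)$ | $\emptyset$ | $\emptyset$ |
| $x:=f$ | $FV(f)$ | $\{x\}$ | $\{x\}$ |
| $x:=*$ | $\emptyset$ | $\{x\}$ | $\{x\}$ |
| $x'=f\,\&\,\psi$ | $\{x\}\cup FV(f)\cup FV(\psi)$ | $\{x,x'\}$ | $\{x,x'\}$ |
| $\alpha\cup\beta$ | $FV(\alpha)\cup FV(\beta)$ | union | intersection |
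| $\alpha;\beta$ | $FV(\alpha)\cup(FV(\beta)\setminus MBV(\alpha))$ | union | union |
| $\alpha^*$ | $FV(\alpha)$ | $BV(\alpha)$ | $\emptyset$ |
| $\alpha^d$ | $FV(\alpha)$ | $BV(\alpha)$ | $MBV(\alpha)$ |

Put $L(\alpha,V)=FV(\alpha)\cup(V\setminus MBV(\alpha))$. Then $FV(\langle[\alpha]\rangle\phi)=L(\alpha,FV(\phi))$.

### 3.2 Renaming and Substitution

Both operations are given by a map $\sigma$ on states and a permutation $\pi$ of the variables. The formula $\phi^\sigma$ is obtained by composing every term and comparison with $\sigma$, and replacing every assigned or evolving variable $y$ by $\pi y$.

- A *renaming* has $\sigma s=s\circ\pi$, where $\pi(y')=(\pi y)'$ for every $y$ that evolves in an ODE of $\phi$.
- The *substitution* of $f$ for $x$ has $\pi=\mathrm{id}$ and $\sigma s=s[x\mapsto f\,s]$. It is *admissible* for $\phi$ if $x$ has no occurrence in the scope of a binder of a variable in $FV(f)\cup\{x\}$.

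The scope of a binder is whatever may be evaluated after it, up to and including the postcondition of its modality. The scope of an ODE also contains the ODE itself.

## 4 Type-theoretic Semantics

We present the semantics of [7] so that both players can be handled together.

### 4.1 Type Theory Assumptions

As in [7], we work in a predicative dependent type theory with Bishop reals. A *region* is a family of types indexed by states, and $P\subseteq Q$ means $\Pi s.\,P\,s\to Q\,s$. Products and sums of regions are pointwise. Monotone operators on regions have least and greatest fixed points $\mu$ and $\nu$, with induction and coinduction.

Derivatives are pointwise: $F$ has derivative $k$ at $r$ if every $\varepsilon>0$ has a $\delta>0$ such that
$$|F(u)-F(r)-k(u-r)|\le\varepsilon|u-r|\quad\text{for all $u$ in the domain with }|u-r|<\delta.$$
Gradients are defined likewise. The *differential* $(g)'$ is the dot product of the gradient of $g$ with the values of the primed variables. A comparison of differentials asserts that the gradients exist.

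### 4.2 Semantics of CdGL

An atomic game has a type of *moves* at each state $s$, and each move has an end state.

| Game | Move | End state |
|---|---|---|
| $?\psi$ | a proof of $\psi$ at $s$ | $s$ |
| $x:=f$ | the trivial move | $s[x\mapsto f\,s]$ |
| $x:=*$ | a real $v$ | $s[x\mapsto v]$ |
| $x'=f\,\&\,\psi$ | a solution $(d,X)$ | $s_d$ |

A *solution* consists of a duration $d\ge0$ and a curve $X$ on $[0,d]$ with $X(0)=s(x)$. It carries proofs that, for each $r\in[0,d]$, the derivative of $X$ at $r$ is $f(s[x\mapsto X(r)])$ and $\psi$ holds at $s[x\mapsto X(r)]$. Its state at time $r$ is
$$s_r=s[x\mapsto X(r),\ x'\mapsto f(s[x\mapsto X(r)])].$$

**Definition 2 (Semantics).** The winning regions $W_\Diamond(\alpha)P$ of Angel and $W_\Box(\alpha)P$ of Demon for the goal $P$ are given below, where $m$ ranges over the moves at $s$.

| Game | $W_\Diamond(\cdot)P$ | $W_\Box(\cdot)P$ |
|---|---|---|
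| atomic | $\lambda s.\,\Sigma m.\,P(\mathrm{end}\,m)$ | $\lambda s.\,\Pi m.\,P(\mathrm{end}\,m)$ |
| $\alpha\cup\beta$ | $W_\Diamond(\alpha)P+W_\Diamond(\beta)P$ | $W_\Box(\alpha)P\times W_\Box(\beta)P$ |
| $\alpha;\beta$ | $W_\Diamond(\alpha)(W_\Diamond(\beta)P)$ | $W_\Box(\alpha)(W_\Box(\beta)P)$ |
| $\alpha^d$ | $W_\Box(\alpha)P$ | $W_\Diamond(\alpha)P$ |
| $\alpha^*$ | $\mu Z.\,P+W_\Diamond(\alpha)Z$ | $\nu Z.\,P\times W_\Box(\alpha)Z$ |

A comparison denotes itself. The other formulas denote $\ulcorner\langle\alpha\rangle\phi\urcorner=W_\Diamond(\alpha)\ulcorner\phi\urcorner$ and $\ulcorner[\alpha]\phi\urcorner=W_\Box(\alpha)\ulcorner\phi\urcorner$.

We say that $\phi$ *holds* at $s$ when we have an inhabitant of $\ulcorner\phi\urcorner s$. A sequent $\Gamma\vdash\phi$ is *valid* if $\ulcorner\Gamma\urcorner\subseteq\ulcorner\phi\urcorner$, reading $\Gamma$ as a product.

The atomic row is the four clauses of [7], up to currying and unit types. The monotonicity needed in the last row is proved along with the definition, in Lemma 2.

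## 5 Proof Calculus

We list the rules of [7]. A bare formula $\phi$ stands for the sequent $\Gamma\vdash\phi$.

**Propositional rules.** There are twelve: the hypothesis rule, and the usual intuitionistic introduction and elimination rules for

- $\langle?\phi\rangle\psi$ as the conjunction of $\phi$ and $\psi$;
- $[\alpha\cup\beta]\phi$ as the conjunction of $[\alpha]\phi$ and $[\beta]\phi$;
- $[?\phi]\psi$ as the implication from $\phi$ to $\psi$;
- $\langle\alpha\cup\beta\rangle\phi$ as the disjunction of $\langle\alpha\rangle\phi$ and $\langle\beta\rangle\phi$.

**First-order rules.**

| Rule | Premisses | Conclusion |
|---|---|---|
| ;I | $\langle[\alpha]\rangle\langle[\beta]\rangle\phi$ | $\langle[\alpha;\beta]\rangle\phi$ |
| ${}^d$I | $[\alpha]\phi$, resp. $\langle\alpha\rangle\phi$ | $\langle\alpha^d\rangle\phi$, resp. $[\alpha^d]\phi$ |
| $\langle{:}*\rangle$I | $\langle x:=f\rangle\phi$ | $\langle x:=*\rangle\phi$ |
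| $\langle{:}*\rangle$E | $\langle x:=*\rangle\phi$ and $\forall x(\phi\to\psi)$ | $\psi$, if $x\notin FV(\psi)$ |
| $[{:}*]$E | $[x:=*]\phi$ | $\phi$ with $f$ admissibly substituted for $x$ |
| $[{:}*]$I | $\Gamma^\sigma\vdash\phi$ | $[x:=*]\phi$ |
| :=I | $\Gamma^\sigma,x=f^\sigma\vdash\phi$ | $\langle[x:=f]\rangle\phi$ |
| M | $\langle[\alpha]\rangle\phi$ and $\Gamma^\sigma,\phi\vdash\psi$ | $\langle[\alpha]\rangle\psi$ |

In the last three rules, $\sigma$ swaps each bound variable of the game, and possibly its partner, with a fresh copy. In $[{:}*]$I and :=I it may instead be an admissible substitution of a fresh copy for $x$. Both notations appear in [7], and our proof covers both.

**Loop rules.** Here $\mathcal M$ is a termination metric and $\mathcal M_0$ is fresh.

| Rule | Premisses | Conclusion |
|---|---|---|
| $\langle*\rangle$S | $\phi$ | $\langle\alpha^*\rangle\phi$ |
| $\langle*\rangle$G | $\langle\alpha\rangle\langle\alpha^*\rangle\phi$ | $\langle\alpha^*\rangle\phi$ |
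| $\langle*\rangle$E | $\langle\alpha^*\rangle\phi$ and $\Gamma,\phi\vdash\psi$ and $\Gamma,\langle\alpha\rangle\langle\alpha^*\rangle\phi\vdash\psi$ | $\psi$ |
| $[*]$R | $\phi\land[\alpha][\alpha^*]\phi$ | $[\alpha^*]\phi$ |
| $[*]$E | $[\alpha^*]\phi$ | $\phi\land[\alpha][\alpha^*]\phi$ |
| FP | $\langle\alpha^*\rangle\phi$ and $\phi\vdash\psi$ and $\langle\alpha\rangle\psi\vdash\psi$ | $\psi$ |
| loop | $J$ and $J\vdash[\alpha]J$ and $J\vdash\phi$ | $[\alpha^*]\phi$ |
| $\langle*\rangle$I | $J$ and $J,\mathbf 0\succcurlyeq\mathcal M\vdash\phi$ and $J,\mathcal M\succ\mathbf 0\land\mathcal M_0=\mathcal M\vdash\langle\alpha\rangle(J\land\mathcal M_0\succ\mathcal M)$ | $\langle\alpha^*\rangle\phi$ |

**ODE rules.** Let $O$ be the game $x'=f\,\&\,\psi$.

| Rule | Premisses | Conclusion |
|---|---|---|
| DW | $\forall x\forall x'(\psi\to\phi)$ | $[O]\phi$ |
| DC | $[O]\chi$ and $[x'=f\,\&\,\psi\land\chi]\phi$ | $[O]\phi$ |
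| DI | $\phi$ and $\forall x(\psi\to[x':=f](\phi)')$ | $[O]\phi$ |
| DV | $\langle\tau:=0;\{\tau'=1,x'=f\,\&\,\psi\}\rangle\,\tau\ge k$ and $[x'=f]\,(h)'-(g)'\ge e$ and $k>0\land e>0\land h-g\ge-ke$ and $\psi,h\ge g\vdash\phi$ | $\langle O\rangle\phi$ |
| DG | $\exists y\,[x'=f,y'=ay+b\,\&\,\psi]\phi$ | $[O]\phi$ |
| bsolve | $\forall\tau{\ge}0\,\big((\forall\theta{\in}[0,\tau]\,[\tau:=\theta;x:=sln]\psi)\to[x:=sln;x':=f]\phi\big)$ | $[O]\phi$ |
| dsolve | $\exists\tau{\ge}0\,\big((\forall\theta{\in}[0,\tau]\,\langle\tau:=\theta;x:=sln\rangle\psi)\land\langle x:=sln;x':=f\rangle\phi\big)$ | $\langle O\rangle\phi$ |

The variables $\tau,\theta,y$ are fresh, except that $sln$ may mention $\tau$. The other side conditions are these.

- In DI, $\phi$ is built from comparisons by $\land$ and $\lor$. The formula $(\phi)'$ is a conjunction with one conjunct per comparison $h\sim g$. That conjunct is $(h)'\ge(g)'$ for $\ge,>$, it is $(h)'\le(g)'$ for $\le,<$, and it is $(h)'=(g)'$ for $=,\ne$. Strict conjuncts for strict comparisons would only strengthen the premiss.
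- In DV, $k$ and $e$ do not mention $x,x',\tau,\tau'$.
- In DG, $a$ and $b$ are uniformly continuous in $x$.
- In bsolve and dsolve, $sln$ as a function of $\tau$ solves $x'=f$ globally and is the unique solution within $\psi$.

Three further points are settled only by the proofs in [7, App. B]. We adopt what those proofs use, and Section 7 shows why.

**(C1)** In DI and DV, differentiated terms mention no primed variables, and variables outside the ODE are differentiated as constants. This includes the case of hypothesis (A3) in the Differential Lemma of [7], where the terms mention only $x$.

**(C2)** Effective well-foundedness in $\langle*\rangle$I means induction with a base case and a step. A property $H$ holds for all values $m$ that $\mathcal M$ takes on $J$, provided that $H\,m$ follows

- from $\mathbf 0\succcurlyeq m$, and also
- from $m\succ\mathbf 0$ together with $H\,n$ for all such values $n\prec m$.

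The two guards may overlap, so neither need be decidable.

**(C3)** Solution curves are continuous in Bishop's sense, that is, uniformly on $[0,d]$. The proof of DG in [7] uses this to take a maximum along a solution. We need it for DG only.

## 6 Theory: Soundness

We state the lemmas and the theorem here. **Complete proofs are in Appendix A.**

For a type-valued relation $R$ on states, write $P\le_RQ$ if $R\,s\,t$ and $P\,s$ together yield $Q\,t$.

**Definition 3 (Bisimilarity).** Write $\alpha\approx_{R,S}\tilde\alpha$ if, for both players $p$ and all regions $P,Q$,
$$P\le_SQ\quad\text{implies}\quad W_p(\alpha)P\le_RW_p(\tilde\alpha)Q,$$
and the same holds with the games exchanged and both relations reversed.

**Lemma 1 (Bisimulation).**

1. Let $\alpha,\tilde\alpha$ be atomic. Suppose that whenever $R\,s\,t$, each move of $\alpha$ at $s$ is matched by a move of $\tilde\alpha$ at $t$, and conversely, with $S$-related end states. Then $\alpha\approx_{R,S}\tilde\alpha$.
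2. If $\alpha\approx_{R,S}\tilde\alpha$ and $\beta\approx_{R,S}\tilde\beta$, then $\alpha\cup\beta\approx_{R,S}\tilde\alpha\cup\tilde\beta$.
3. If $\alpha\approx_{R,S}\tilde\alpha$ and $\beta\approx_{S,T}\tilde\beta$, then $\alpha;\beta\approx_{R,T}\tilde\alpha;\tilde\beta$.
4. If $\alpha\approx_{R,S}\tilde\alpha$, then $\alpha^d\approx_{R,S}\tilde\alpha^d$.
5. If $\alpha\approx_{R,R}\tilde\alpha$, then $\alpha^*\approx_{R,R}\tilde\alpha^*$.
6. Bisimilarity persists when $R$ shrinks or $S$ grows.

Two choices of relation give all the bookkeeping.

**Lemma 2 (Frame).** Let the region $K$ be preserved by updates of variables in $BV(\alpha)$. If $K\times P\subseteq Q$, then $K\times W_p(\alpha)P\subseteq W_p(\alpha)Q$ for both players $p$.

**Lemma 3 (Transport).** Let $\sigma$ be a renaming, or a substitution admissible for $\phi$. If $\sigma s=t$ on $FV(\phi)$, then $\phi^\sigma$ holds at $s$ if and only if $\phi$ holds at $t$.

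Lemma 2 contains monotonicity and bound effect. Lemma 3 contains renaming and substitution, and we call its instance $\sigma=\mathrm{id}$ *coincidence*. The ODE rules need two more lemmas.

**Lemma 4 (Increasing functions).** Let $a\le b$. If $F$ has a nonnegative derivative at every point of $[a,b]$, then $F(a)\le F(b)$.

**Lemma 5 (Growth).** Let $(d,X)$ be a solution from $s$, let $g,h$ be as in (C1), and let $c$ be a real. If $(h)'-(g)'\ge c$ holds at every $s_r$, then $(h-g)\,s_d\ge(h-g)\,s+cd$.

**Theorem 6 (Soundness).** Every derivable sequent $\Gamma\vdash\phi$ is valid. In particular, a formula derivable from the empty context holds in every state.

*Outline.* Each rule preserves validity. The rules that mention fresh variables or substitution use Lemmas 2 and 3. Rules DI and DV use Lemma 5, and DG uses an explicit formula for the new coordinate. The other rules unfold the semantics.

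The proof is constructive, so it computes a strategy from each derivation.

## 7 Theory: The Conventions Are Needed

Without any one of (C1)–(C3), some rule fails to preserve validity constructively. Theorem 6 does not depend on this section.

**Example 7 (C1).** If $(z)'$ were read as $z'$ for a variable outside the ODE, DI would derive the false sequent $x=z,\ z'=1\vdash[x'=1]\,x=z$.

**Example 8 (C2).** Plain well-foundedness is not enough. On nonnegative reals, let $m\succ n$ mean that $m>0$ and either $n=0$ or $n+1\le m$. This order is well-founded, by induction on an integer bound for $m$. With $\mathcal M=|x|$ and trivial $J$, the premisses of $\langle*\rangle$I are valid for
$$\langle\{?\,|x|>0;\ x:=0\}^*\rangle\,x=0.$$
Unfolding the conclusion gives $x=0$ or $|x|>0$ for every real $x$, which is the limited principle of omniscience.

**Example 9 (C3).** Let $p$ be positive on $[0,1]$, with first and second derivatives bounded by 1. In the context $\tau=0$, consider
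$$\tau'=1,\ x'=-\dot p(\tau)x^2\ \&\ 0\le\tau\le1\land x\,p(\tau)=1$$
with the ghost $y'=x$. Let $\phi$ say that $p$ has a positive lower bound on $[0,\tau]$.

Along a solution of the extended system, $\tau$ is the elapsed time, and $y$ and $y+\log p(\tau)$ have nonnegative derivatives. Lemma 4 gives $p\ge p(0)e^{y(0)-y(d)}$ on $[0,d]$, so the premiss of DG is valid. Without (C3), the curve $r\mapsto(r,1/p(r))$ is a solution on $[0,1]$, so the conclusion bounds $p$ away from zero.

This fails in recursive mathematics (compare [12]). There, $[0,1]$ is covered by bounded rational open intervals $I_1,I_2,\dots$ with no finite subcover [9, Ch. 3]. Take $p=\sum p_n$, where $p_n\ge0$ is smooth, positive exactly on $I_n$, and bounded by $2^{-n}$ along with its first two derivatives. Then $p$ is positive on $[0,1]$, but at most $2^{-n}$ outside $I_1,\dots,I_n$.

## 8 Conclusion and Future Work

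We proved CdGL sound from one bisimulation lemma and elementary constructive calculus. A new atomic game would enter the structural lemmas only through a check that its moves match. The next step is to mechanize the proof and to adapt it to game refinement [8].

## References

1. Abou El Wafa, N., Platzer, A.: First-order game logic and modal mu-calculus. arXiv:2201.10012 (2022)
2. Abou El Wafa, N., Platzer, A.: Differential equations as fixpoints and games. arXiv:2504.03495 (2025)
3. Allais, G., Atkey, R., Chapman, J., McBride, C., McKinna, J.: A type and scope safe universe of syntaxes with binding: their semantics and proofs. arXiv:2001.11001 (2020)
4. Benton, N.: Simple relational correctness proofs for static analyses and program transformations. POPL (2004)
5. Bishop, E.: Foundations of Constructive Analysis. McGraw-Hill (1967)
6. Bohrer, B., Platzer, A.: Constructive game logic. ESOP (2020)
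7. Bohrer, B., Platzer, A.: Constructive hybrid games. arXiv:2002.02536, version of February 2020
8. Bohrer, B., Platzer, A.: Refining constructive hybrid games. arXiv:2002.02576 (2020)
9. Bridges, D., Richman, F.: Varieties of Constructive Mathematics. Cambridge University Press (1987)
10. Cruz-Filipe, L., Geuvers, H., Wiedijk, F.: C-CoRN, the constructive Coq repository at Nijmegen. MKM (2004)
11. Hancock, P., Hyvernat, P.: Programming interfaces and basic topology. Ann. Pure Appl. Logic 137 (2006)
12. Julian, W., Richman, F.: A uniformly continuous function on [0,1] that is everywhere different from its infimum. Pacific J. Math. 111 (1984)
13. Makarov, E., Spitters, B.: The Picard algorithm for ordinary differential equations in Coq. ITP (2013)
14. Parikh, R.: Propositional game logic. FOCS (1983)
15. Pauly, M.: From programs to games: invariance and safety for bisimulation. CSL, 485–496 (2000)
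16. Platzer, A.: Differential game logic. ACM Trans. Comput. Log. 17(1) (2015)
17. Platzer, A.: Uniform substitution for differential game logic. IJCAR (2018)
18. Tucker, T.W.: Rethinking rigor in calculus: the role of the mean value theorem. Amer. Math. Monthly 104 (1997)

## Appendix A: Theory Proofs

### A.1 Preliminaries and Assumptions

**Constructive reals.** We use the following facts from [5, Ch. 2].

- The reals are Cauchy complete, and $u\le v$ holds whenever $u>v$ is contradictory.
- If $u>w$, then for every $v$ we can find a proof of $u>v$ or of $v>w$ (*cotransitivity*).
- If $q:\mathbb R\to\mathbb R$ is uniformly continuous on compact intervals, then so is $r\mapsto\int_0^rq$, and its derivative is $q$.
- The exponential function and the rules of differentiation behave as usual.

**Live variables.** The table in Section 3.1 gives
$$L(\alpha\cup\beta,V)=L(\alpha,V)\cup L(\beta,V),\qquad L(\alpha;\beta,V)=L(\alpha,L(\beta,V)),$$
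$$L(\alpha^d,V)=L(\alpha,V),\qquad L(\alpha,U)\subseteq U\ \text{ for }U=L(\alpha^*,V)=FV(\alpha)\cup V.$$

We attach a *live set* to each occurrence of a game in a formula, working inward.

- In $\langle[\alpha]\rangle\phi$, the game $\alpha$ gets $FV(\phi)$.
- A choice or dual passes its set $V$ to its components.
- The game $\alpha;\beta$ passes $V$ to $\beta$ and $L(\beta,V)$ to $\alpha$.
- The game $\alpha^*$ passes $L(\alpha^*,V)$ to $\alpha$.

For an atomic game with live set $V$, let $V^+$ be $V\cup FV(O)$ if the game is an ODE $O$, and $V$ otherwise. Every variable of $V^+$ occurs in the scope of that game.

### A.2 Proofs of Stated Results

**Proof of Lemma 1.** The hypotheses are symmetric, so we treat one direction.

(1) Let $P\le_SQ$ and $R\,s\,t$. For Angel, we have a move at $s$ that ends in $P$, and its match at $t$ ends in $Q$. For Demon, we are given a move at $t$. Its match at $s$ ends in $P$, so the given move ends in $Q$.

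(2) The relation $\le_R$ is preserved by sums and products.

(3) Apply the hypothesis on $\beta$, then the one on $\alpha$.

(4) Exchange the players.

(5) Let $P\le_RQ$. For Angel, put $B=W_\Diamond(\tilde\alpha^*)Q$ and $Z\,s=\Pi t.\,R\,s\,t\to B\,t$. Then $Z\le_RB$, so
$$P+W_\Diamond(\alpha)Z\ \le_R\ Q+W_\Diamond(\tilde\alpha)B\ \subseteq\ B.$$
By the definition of $Z$, this says $P+W_\Diamond(\alpha)Z\subseteq Z$. Induction gives $W_\Diamond(\alpha^*)P\subseteq Z$, as required.

For Demon, put $A=W_\Box(\alpha^*)P$ and $Z\,t=\Sigma s.\,R\,s\,t\times A\,s$. Then $A\le_RZ$, so
$$A\ \subseteq\ P\times W_\Box(\alpha)A\ \le_R\ Q\times W_\Box(\tilde\alpha)Z.$$
This says $Z\subseteq Q\times W_\Box(\tilde\alpha)Z$. Coinduction gives $Z\subseteq W_\Box(\tilde\alpha^*)Q$, as required.

(6) A larger $S$ strengthens the hypothesis of Definition 3, and a smaller $R$ weakens its conclusion. ∎

**Proof of Lemma 2.** Let $R\,s\,t$ say that $K\,s$ holds and $t$ is $s$. Then $P\le_RQ$ says $K\times P\subseteq Q$. Each move of an atomic subgame of $\alpha$ matches itself, because it updates only variables in $BV(\alpha)$. Lemma 1 and induction on $\alpha$ give $\alpha\approx_{R,R}\alpha$.

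For trivial $K$, this is monotonicity of $W_p(\alpha)$. It is obtained before the fixed points for $\alpha^*$ are formed, so Definition 2 is not circular. ∎

**Proof of Lemma 3.** Let $R_V\,s\,t$ say that $\sigma s=t$ on $V$. Larger sets give smaller relations.

We first show that $\sigma$ commutes with updates. If an atomic game with live set $V$ binds the variables in the tuple $y$, then for all $s$ and $v$,
$$\sigma(s[\pi y\mapsto v])=(\sigma s)[y\mapsto v]\quad\text{on }V^+.\tag{1}$$
For a renaming, the two sides agree everywhere. For the substitution of $f$ for $x$, they agree except possibly at $x$. They agree at $x$ too unless $y$ meets $FV(f)\cup\{x\}$, and in that case admissibility gives $x\notin V^+$. It follows that for $U\subseteq V^+$,
$$R_{U\setminus y}\,s\,t\quad\text{implies}\quad R_U\,(s[\pi y\mapsto v])\,(t[y\mapsto v]).\tag{2}$$

We now prove the lemma by induction on syntax, together with the following claim for each game $\alpha$ with live set $V$:
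$$\alpha^\sigma\approx_{R_{L(\alpha,V)},\,R_V}\alpha.\tag{3}$$

**Case** formulas. A comparison depends only on its free variables. For $\langle[\alpha]\rangle\phi$, apply (3) with $V=FV(\phi)$ to the induction hypothesis for $\phi$.

**Case** choice, sequence, dual. Use parts 2–4 and 6 of Lemma 1 with the identities for $L$.

**Case** $\alpha^*$. Let $U=L(\alpha^*,V)$. Since $L(\alpha,U)\subseteq U$, the induction hypothesis and part 6 give $\alpha^\sigma\approx_{R_U,R_U}\alpha$. Apply part 5, and then part 6 with $V\subseteq U$.

**Case** atomic games. Let $R_{L(\alpha,V)}\,s\,t$. We show that the moves on the two sides correspond and write the same values. Their end states are then $R_V$-related by (2), and part 1 applies.

- For $?\psi$, the induction hypothesis converts proofs of $\psi^\sigma$ at $s$ and of $\psi$ at $t$ into each other.
- For $y:=g$, we have $g^\sigma s=g(\sigma s)=g\,t$.
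- For $y:=*$, use the same real.
- For $y'=g\,\&\,\psi$, let $U$ be its set of free variables, so that $y\in U$ and $R_U\,s\,t$. Taking $v=s(\pi y)$ in (1) gives $s(\pi y)=(\sigma s)(y)=t(y)$, so the initial values agree. By (2), $s[\pi y\mapsto v]$ and $t[y\mapsto v]$ are $R_U$-related for every $v$. At these two states $g^\sigma$ and $g$ agree, and $\psi^\sigma$ and $\psi$ are equivalent by the induction hypothesis. So the same pairs $(d,X)$ are solutions on both sides, with the same final value and derivative. ∎

**Proof of Lemma 4.** Suppose $F(a)>F(b)$. Put $c=(F(a)-F(b))/(b-a+1)$ and $G(r)=F(r)+cr$. Then $G(a)-G(b)=c>0$.

If $G$ drops strictly across an interval, cotransitivity at the midpoint selects a half across which it drops strictly. Iterating gives nested intervals $[a_n,b_n]$ of length $2^{-n}(b-a)$ with $G(a_n)>G(b_n)$. They converge to a point $r$, where $G$ has a derivative $k\ge c$. Taking $\varepsilon=c$ in the definition of the derivative gives, for large $n$,
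$$G(b_n)-G(r)\ge(k-c)(b_n-r)\ge0,\qquad G(r)-G(a_n)\ge(k-c)(r-a_n)\ge0.$$
This contradicts $G(a_n)>G(b_n)$. Hence $F(a)\le F(b)$. ∎

**Proof of Lemma 5.** Put $G(v)=(h-g)(s[x\mapsto v])$. Since $g$ and $h$ mention no primes, $(h-g)\,s_r=G(X(r))$.

Fix $r$. Let $n$ be the gradient of $G$ at $X(r)$, and let $w=s_r(x')$ be the derivative of $X$ at $r$. By (C1), the hypothesis says $n\cdot w\ge c$. Given $0<\varepsilon\le1$, all $u$ close enough to $r$ satisfy $\|X(u)-X(r)\|\le(\|w\|+1)|u-r|$, and therefore
$$|G(X(u))-G(X(r))-(n\cdot w)(u-r)|\le\varepsilon\,(\|w\|+1+\|n\|)\,|u-r|.$$
So $G\circ X$ has derivative $n\cdot w$ at $r$. Apply Lemma 4 to $r\mapsto G(X(r))-cr$. ∎

**Proof of Theorem 6.** We use induction on the derivation, so all premisses are valid. Fix a state $s$ at which $\Gamma$ holds. Arithmetic leaves, which [7] delegates to the host theory, come with their own inhabitants.

**Case** propositional rules, ;I, ${}^d$I, $\langle{:}*\rangle$I. The propositional rules use an assumption, or are the constructors and eliminators of product, function, and sum types. In ;I and ${}^d$I, premiss and conclusion have the same meaning. In $\langle{:}*\rangle$I, play the move $f\,s$.

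**Case** $\langle{:}*\rangle$E, $[{:}*]$E. In the first rule, the premisses give $\psi$ at some $s[x\mapsto v]$, and coincidence gives $\psi$ at $s$. In the second, $\phi$ holds at $s[x\mapsto f\,s]$, and Lemma 3 applies.

**Case** $[{:}*]$I, :=I, M. Let $\alpha$ be the game in the conclusion. Obtain $\hat s$ from $s$ by setting each fresh copy to the value of its original. By coincidence, $\Gamma$ holds at $\hat s$, and it suffices to prove the conclusion there.

Let $K$ be the region of states that agree with $\hat s$ outside $BV(\alpha)$. For $t$ in $K$, the state $\sigma t$ agrees with $s$ on all variables other than the fresh copies. So $\Gamma^\sigma$ holds throughout $K$, by Lemma 3.

- For $[{:}*]$I, every $\hat s[x\mapsto v]$ lies in $K$, so the premiss gives $\phi$ there.
- For :=I, the state $t=\hat s[x\mapsto f\,\hat s]$ lies in $K$ and satisfies $f^\sigma t=f\,s=t(x)$. So the premiss gives $\phi$ at $t$.
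- For M, the second premiss gives $K\times\ulcorner\phi\urcorner\subseteq\ulcorner\psi\urcorner$. Apply Lemma 2 to the first premiss at $\hat s$.

**Case** loop rules other than $\langle*\rangle$I. Rules $\langle*\rangle$S, $\langle*\rangle$G, $\langle*\rangle$E, $[*]$R, and $[*]$E fold or unfold a fixed point. Rule FP is induction with the region $\ulcorner\psi\urcorner$, and loop is coinduction with $\ulcorner J\urcorner$.

**Case** $\langle*\rangle$I. Let $H\,m$ say that $\langle\alpha^*\rangle\phi$ holds at every state $t$ satisfying $J$ and $\mathcal M\,t=m$. We prove $H$ by (C2), after which the first premiss gives the conclusion.

If $\mathbf 0\succcurlyeq m$, the second premiss gives $\phi$ at $t$, and Angel stops.

Now let $m\succ\mathbf 0$, and assume $H$ below $m$. By coincidence and the third premiss, $\langle\alpha\rangle(J\land\mathcal M_0\succ\mathcal M)$ holds at $\hat t=t[\mathcal M_0\mapsto m]$. Let $K$ be the region $\mathcal M_0=m$, which updates of $BV(\alpha)$ preserve. Within $K$, the formula $J\land\mathcal M_0\succ\mathcal M$ implies $\langle\alpha^*\rangle\phi$, by the assumption on $H$. Lemma 2 gives $\langle\alpha\rangle\langle\alpha^*\rangle\phi$ at $\hat t$. Folding and coincidence give $\langle\alpha^*\rangle\phi$ at $t$.

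The ODE cases share three facts. The restriction of a solution to $[0,r]$ is a solution ending in $s_r$. By coincidence, a domain constraint has the same meaning at $s_r$ as at $s[x\mapsto X(r)]$. Also by coincidence, fresh variables do not affect which curves solve $O$. For the rules concluding $[O]\phi$, we are given a solution $(d,X)$ and must prove $\phi$ at $s_d$.

**Case** DW. Instantiate the premiss to the state $s_d$, where $\psi$ holds.

**Case** DC. The first premiss, applied to each restriction, gives $\chi$ at every $s_r$. So $(d,X)$ also solves $x'=f\,\&\,\psi\land\chi$, and the second premiss applies.

**Case** DI. Instantiating $x$ to $X(r)$ in the second premiss gives $(\phi)'$ at every $s_r$. Apply Lemma 5 with $c=0$ to each comparison $h\sim g$ in $\phi$, exchanging $g$ and $h$ as needed. From $s$ to $s_d$, the difference $h-g$ does not decrease for $\ge,>$, does not increase for $\le,<$, and is unchanged for $=,\ne$. So each comparison that holds at $s$ holds at $s_d$. This property passes through $\land$ and $\lor$, and $\phi$ holds at $s$.

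**Case** DV. The values of $k$ and $e$ do not change along the ODE. The first premiss gives a solution $(d,(T,X))$ with $T(0)=0$, $\dot T=1$, and $T(d)\ge k$. Lemma 4, applied to $r-T(r)$, gives $d\ge T(d)\ge k$.

The pair $(d,X)$ solves $O$ from $s$. The second premiss, applied to each restriction, gives $(h)'-(g)'\ge e$ at every $s_r$. By Lemma 5 and the third premiss,
$$(h-g)\,s_d\ \ge\ -ke+ed\ \ge\ 0.$$
The last premiss gives $\phi$ at $s_d$, so Angel wins by playing $(d,X)$.

**Case** DG. Let $v$ be the witness for $y$. Put $\bar a(r)=a(s[x\mapsto X(r)])$ on $[0,d]$, and define $\bar b$ likewise. Both are uniformly continuous, by (C3) and the side condition. Extend them to $\mathbb R$ by composing with $r\mapsto\max(0,\min(r,d))$. Define
$$A(r)=\int_0^r\bar a,\qquad Y(r)=e^{A(r)}\Big(v+\int_0^re^{-A}\,\bar b\Big).$$
Then $Y$ is uniformly continuous on $[0,d]$, with $Y(0)=v$ and $\dot Y=\bar aY+\bar b$. So $(d,(X,Y))$ solves the extended ODE from $s[y\mapsto v]$, and the premiss gives $\phi$ at its end state. That state differs from $s_d$ only at $y$ and $y'$, so coincidence gives $\phi$ at $s_d$.

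**Case** bsolve, dsolve. Put $Z(r)=sln(s[\tau\mapsto r])$, and give $\tau$ a value $d\ge0$ in the premiss. Unfold the assignments and remove $\tau,\theta$ by coincidence. The subformula about $\psi$ then says that $\psi$ holds along $Z$ on $[0,d]$, which means that $(d,Z)$ is a solution of $O$. The subformula about $\phi$ says that $\phi$ holds at its end state.

For dsolve, the premiss supplies $d$ and both facts, so Angel plays $(d,Z)$. For bsolve, the given curve $X$ equals $Z$ on $[0,d]$ by the side condition. So the first fact holds, and the premiss yields $\phi$ at $s_d$. ∎
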